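\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\W}[1]{\widetilde{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The disk relation for tree amplitudes with gluons coupled to any number of gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-trace tree amplitudes with $n$ gluons and $m$ gravitons. We first prove an explicit disk relation, which writes such an amplitude as a linear combination of $(n+2m)$-gluon amplitudes with every graviton replaced by two collinear gluons. Each coefficient is a product of $m$ linear functions of the Mandelstam variables. The relation holds for all $m$, for all polarizations and in any dimension, and no limit has to be taken. Earlier all-multiplicity formulas of this kind cover either one graviton or MHV amplitudes. We then use the relation to show that, in general dimension, mixed amplitudes obey no BCJ-like relation.
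\end{abstract}

\section{Introduction}

Tree amplitudes of gluons and gravitons satisfy many relations which are hidden in the Feynman rules. The Kleiss-Kuijf (KK) relation \cite{KK} leaves $(n-2)!$ color-ordered $n$-gluon amplitudes, and the Bern-Carrasco-Johansson (BCJ) relation \cite{BCJ} leaves $(n-3)!$. The Kawai-Lewellen-Tye (KLT) relation \cite{KLT} gives graviton amplitudes as bilinears in gluon amplitudes.

For mixed amplitudes string theory suggests a relation which is \emph{linear} in gluon amplitudes, because a disk amplitude of $n$ open and $m$ closed strings decomposes into amplitudes of $n+2m$ open strings \cite{CDM1,St}. Its field theory version is called the disk relation. Each graviton $H_i$ is replaced by two gluons $h_i,\W h_i$, which carry half of its momentum and helicity. For one graviton, Chen, Du and Feng \cite{CDF} proved the formula
\begin{equation}\label{one}
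A(g_1,...,g_n;H_1)=\sum_{1\le i<j\le n}\Big(\sum_{t=i+1}^{j}s_{g_th_1}\Big)A(g_1,...,g_i,h_1,...,g_j,\W h_1,...,g_n),
\end{equation}
which was conjectured in \cite{CDM2}. They left two questions open: the explicit disk relation for more gravitons, and the existence of a BCJ-like relation among mixed amplitudes.

The one-graviton relation is now well understood. Stieberger and Taylor derived it from string theory and allowed an unequal splitting of the momentum \cite{ST1,ST3}. It was recovered from the scattering equations in \cite{NPW}. Dong and Stieberger have used it, with its string corrections, to reconstruct subleading collinear limits \cite{DS}. Less is known for several gravitons. There are low-point relations, such as the one for two gluons and two gravitons \cite{St,ST2}, and pure graviton amplitudes were obtained from a triple pole of gluon amplitudes in \cite{ST2}. The closest result to ours is the spanning forest formula of Li and Du \cite{LD}, which extends \cite{CDM2} to any number of gravitons. It is restricted to MHV amplitudes, and other helicities are left as an open problem there. Finally, mixed amplitudes can be expanded in $(n+m)$-gluon amplitudes \cite{ST4,NPSW,FDHF,CGJR}. Those expansions are not disk relations, since half of each graviton polarization sits in the coefficients.

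In this paper we answer both questions of \cite{CDF}.
\begin{itemize}
\item[(1)] For all $n\ge2$ and $n+m\ge4$, and for arbitrary polarizations,
\begin{equation}\label{intro}
A(g_1,...,g_n;H_1,...,H_m)=\sum_\sigma\Big[\prod_{i=1}^m p_i\cdot K_i(\sigma)\Big]A(\sigma,g_n).
\end{equation}
Here $\sigma$ runs over the insertions of the $m$ ordered pairs $h_i,\W h_i$ into $g_1,...,g_{n-1}$, and $p_i$ is the momentum of $H_i$. The vector $K_i(\sigma)$ is the total momentum of the gluons $g_l$ and of the \emph{complete} pairs lying between $h_i$ and $\W h_i$.
\item[(2)] For $m\ge1$ and in general dimension, the $(n-2)!$ mixed amplitudes of the KK basis are linearly independent over functions of the Mandelstam variables.
\end{itemize}
Formula \eqref{intro} contains orderings which are absent from the MHV formula of \cite{LD}, and we will see that they are needed. The proof uses three known facts: tree-level factorization, the existence of local BCJ numerators, and the double copy for pure graviton amplitudes. Its main step is a recursion which turns the right hand side of \eqref{intro} into a sum over cubic diagrams of the mixed theory.

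The paper is organized as follows. In section \ref{sec-poles} we describe the poles of mixed amplitudes and show that they determine the amplitudes. Section \ref{sec-three} gives the three point amplitudes, and section \ref{sec-pure} collects identities for pure gluon amplitudes. The disk relation is proved in section \ref{sec-disk} and applied to the BCJ question in section \ref{sec-bcj}. Section \ref{sec-rem} contains some remarks.

\section{Poles and mass dimension of mixed amplitudes}\label{sec-poles}

Let $H=\{H_1,...,H_m\}$. We write $A(g_1,...,g_n;H)$ for the single-trace partial amplitude of Einstein-Yang-Mills theory at order $g^{n-2}\kappa^m$, with the couplings removed. Its mass dimension is $4-n$. Its diagrams consist of a gluon tree with purely gravitational trees attached. Thus graviton self-interactions are included, while graviton exchange between gluons is of higher order in $\kappa$. Equivalently, it is a Yang-Mills amplitude on the perturbative Ricci-flat background generated by $H$.

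A particle $X$ has momentum $k_X$, and $s_W=(\sum_{X\in W}k_X)^2$ for a set $W$. The gluon $g_l$ has momentum $k_l$ and polarization $e_l$. The graviton $H_i$ has momentum $p_i$ and polarization $\eps_i^\mu\eps_i^\nu$, with $\eps_i\cdot p_i=\eps_i\cdot\eps_i=0$. Such tensors span all graviton states.

Adding flat directions to spacetime does not change the amplitudes. We may therefore work with complex vectors in a sufficiently large dimension, and lower dimensions follow by restriction. The Lorentz products are then free variables, apart from the linear constraints of momentum conservation and the on-shell conditions.

\subsection{Poles}

We label a channel by the side which does not contain the last leg $g_n$. Mixed amplitudes have two kinds of poles, and both are simple.

{\bf Gluon poles:} The channel consists of a nonempty string $\alpha$ of consecutive gluons and a set $Q\subseteq H$. The residue is the amplitude in which these particles are replaced by one gluon. Its polarization $e_*$ is defined, up to gauge, by $e_*\cdot e=A(\alpha,g;Q)$, where $e$ is the polarization of $g$.

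{\bf Graviton poles:} The channel is a set $R\subseteq H$ with $|R|\ge2$. The residue is the amplitude in which $R$ is replaced by one graviton. Its transverse traceless polarization $E$ is defined by $E_{\mu\nu}\eps^\mu\eps^\nu=M(R,\eps)$. Here $M(R,\eps)$ is the pure graviton amplitude whose last leg has polarization $\eps^\mu\eps^\nu$.

\subsection{Absence of contact terms}\label{sec-contact}

Let $n\ge2$ and $L=n+m\ge4$. Let $\Delta$ be a polynomial in Lorentz products, of degree $4-n$ in momenta, linear in each gluon polarization and quadratic in each $\eps_i$. We claim that \emph{if $\Delta$ is gauge invariant in every leg, then $\Delta=0$.}

This is trivial for $n>4$. For $n\le4$, number all legs by $a=1,...,L$, call their momenta and polarization vectors $k_a,\eps_a$, and put $y_{ab}=\eps_a\cdot\eps_b$. The gauge variation of leg $a$ is
\begin{equation}
\delta_a=\sum_{b\ne a}(k_a\cdot\eps_b)\frac{\partial}{\partial y_{ab}}+\sum_j(k_a\cdot k_j)\frac{\partial}{\partial(\eps_a\cdot k_j)},
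\end{equation}
where $j$ runs over any $L-2$ legs other than $a$. These $L-2$ products $k_a\cdot k_j$ are independent for $L\ge4$. As observed in \cite{CSW}, derivatives with respect to the $y$'s commute with every $\delta_a$.

Suppose $\Delta\neq0$. Take a monomial $\mu$ in the $y$'s of maximal degree with coefficient $c\ne0$. Since $c$ is proportional to a derivative of $\Delta$, it is gauge invariant. It has at most two momenta. If it contained some $\eps_a$, it would contain no Mandelstam variable, and then $\delta_ac\neq0$. So $\mu$ contains all polarization vectors, and $n\ne3$.

Next choose a factor $y_{ab}$ of $\mu$ and differentiate $\Delta$ with respect to all the other factors. Up to a nonzero number, we get a gauge invariant expression
\begin{equation}
c\,y_{ab}+\sum_{j,l}B_{jl}(\eps_a\cdot k_j)(\eps_b\cdot k_l).
\end{equation}
For $n=4$ we have $B=0$, which is impossible. For $n=2$ the $B_{jl}$ are constants. Invariance under $\delta_a$ allows $\eps_b$ to enter the sum only through $\eps_b\cdot k_a$, and similarly for $\delta_b$. Hence any such invariant is a multiple of
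\begin{equation}
T_{ab}=(k_a\cdot k_b)\,y_{ab}-(\eps_a\cdot k_b)(\eps_b\cdot k_a).
\end{equation}
Thus $c\propto s_{ab}$ for every factor $y_{ab}$ of $\mu$. This is impossible for $L\ge5$, where different pairs have non-proportional invariants.

For $L=4$, with gluons $1,2$ and gravitons $3,4$, the only remaining choice is $\mu=y_{12}y_{34}^2$. Every term of $\Delta'=\partial\Delta/\partial y_{34}$ contains a $y$. Each $\partial\Delta'/\partial y_{ab}$ is a multiple of $T_{ab}$, and the multiple is nonzero only for $ab=12,34$. So $\Delta'$ is a nonzero multiple of $y_{34}T_{12}-y_{12}(\eps_3\cdot k_4)(\eps_4\cdot k_3)$. This is not annihilated by $\delta_1$, and the claim follows.

\section{The three point amplitudes}\label{sec-three}

For two polarizations $e,e'$ with momenta $k,k'$ define
\begin{equation}\label{V}
V(e,e')=(e'\cdot k)\,e-(e\cdot k')\,e'+\tfrac12(e\cdot e')(k'-k).
\end{equation}
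We absorb couplings and phases so that propagators are $1/s_W$ and
\begin{align}
A(g_1,g_2,g_3)&=V(e_1,e_2)\cdot e_3,\nonumber\\
A(g_1,g_2;H_1)&=-2\,(\eps_1\cdot k_1)\,V(e_1,\eps_1)\cdot e_2,\label{three}\\
M(H_1,H_2,H_3)&=-2\,[V(\eps_1,\eps_2)\cdot\eps_3]^2.\nonumber
\end{align}
The value $-2$ is a choice of $\kappa$. Its appearance in both lines is the equivalence principle. Factorization then fixes the normalization of all amplitudes.

The mixed amplitude in \eqref{three} is a product of two gluon amplitudes. Let a gluon $(k,e)$ absorb, one after the other, two gluons $(p/2,\eps)$, where $k\cdot p=0$ and $\eps\cdot\eps=0$. The first step gives a polarization $e'$ with $e'\cdot p=(\eps\cdot k)(e\cdot p)$ and $e'\cdot\eps=\frac12(\eps\cdot k)(e\cdot\eps)$. The second step gives
\begin{equation}\label{VV}
V(V(e,\eps),\eps)=(\eps\cdot k)\Big[(\eps\cdot k)e-(e\cdot p)\eps+\tfrac12(e\cdot\eps)(p-k)-\tfrac14(e\cdot\eps)(k+p)\Big].
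\end{equation}
The last term is pure gauge. The other three form the vertex \eqref{V} with the full momentum $p$. Hence $-2$ times \eqref{VV} reproduces $A(g_1,g_2;H_1)$.

\section{Identities for pure gluon amplitudes}\label{sec-pure}

We use the Lie polynomial description of tree amplitudes \cite{FMM,Frost}. Let $U$ be the set of all gluons except the last one, $g$. A cubic diagram is written as a nested commutator $\Gamma$ containing each letter of $U$ once. Each of its $|U|-1$ brackets encloses a set $W$. Let $d_\Gamma$ be the product of the corresponding $s_W$, including $s_U$. For an ordering (or word) $\sigma$ of $U$, let $\pair\sigma\Gamma$ be the coefficient of $\sigma$ in the expansion of $\Gamma$. Define
\begin{equation}
b(\sigma)=\sum_\Gamma\frac{\pair\sigma\Gamma\,\Gamma}{d_\Gamma},
\end{equation}
where each diagram is counted once, with either sign. A bar will mean that the overall propagator is removed: $\bar b=s_Ub$ and $\bar d_\Gamma=d_\Gamma/s_U$.

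\subsection{Numerators and their factorization}

We quote two results, which hold in any dimension.

{\bf Local BCJ numerators} \cite{BCJ,FDHF,DT}: There is a linear map $N$ from Lie polynomials to polynomials in Lorentz products, multilinear in polarizations and of degree $|U|-1$ in momenta, such that on shell
\begin{equation}\label{num}
A(\sigma,g)=N(\bar b(\sigma))\qquad\text{for all }\sigma.
\end{equation}
Linearity on Lie polynomials means that numerators obey antisymmetry and the Jacobi identity. By averaging over relabelings of $U$, we take $N$ to be Bose symmetric.

{\bf The double copy} \cite{KLT,BCJ,BDHK}: In the normalization \eqref{three},
\begin{equation}\label{dc}
M(R,\eps)=(-2)^{|R|-1}\sum_{\Gamma\text{ on }R}\frac{N(\Gamma)^2}{\bar d_\Gamma}.
\end{equation}

Let $\alpha$ be a word on $W\subset U$, and let $\beta$ be a word on $(U\setminus W)\cup\{*\}$. Take for $\sigma$ the word $\beta$ with $*$ replaced by $\alpha$. The residue of \eqref{num} at $s_W=0$ gives
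\begin{equation}\label{cut}
N\big(\bar b(\beta)|_{*\to\bar b(\alpha)}\big)=A(\beta,g)\big|_{e_*=e(\alpha)}.
\end{equation}
Here $e(\alpha)\cdot e=A(\alpha,g')$ for a gluon $g'$ of polarization $e$.

The invariants of nested or disjoint channels are independent, so \eqref{cut} can be iterated. The result is an identity of rational functions on the linear space where the cut invariants vanish. Because $N$ is polynomial, its only denominators are the uncut propagators in the $\bar b$'s. \emph{It therefore holds at every point of that space where these propagators are finite.} This will allow us to use it for collinear momenta.

\subsection{Sums of orderings described by graphs}

By a graph $G$ we mean a tree with vertex set $U$ and oriented edges. We identify $G$ with the sum of all words in which $u$ precedes $v$ for each edge $u\to v$. This defines $\pair G\Gamma$, $b(G)$ and $A(G,g)$. The first identity below comes from the pairing of graphs and trees \cite{Sinha,GHZ}. The other two are graph forms of the off-shell BCJ and KLT relations \cite{FMM,Frost}. We include the short proofs.

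{\bf Cutting an edge:} Let $\Gamma=[\Gamma_1,\Gamma_2]$, with $\Gamma_a$ on $U_a$. If $G$ has exactly one edge between $U_1$ and $U_2$, directed towards $U_2$, then
\begin{equation}\label{pairing}
\pair G\Gamma=\pair{G|_{U_1}}{\Gamma_1}\,\pair{G|_{U_2}}{\Gamma_2}.
\end{equation}
If there are several edges between $U_1$ and $U_2$, one of the two restrictions is disconnected. Its orderings form a shuffle product, which is orthogonal to Lie polynomials \cite{Ree}, so $\pair G\Gamma=0$. It follows that
\begin{equation}\label{edge}
s_U\,b(G)=\sum_{u\to v}[b(G_u),b(G_v)],
\end{equation}
where $G_u\ni u$ and $G_v\ni v$ are the components left by deleting the edge. In particular, reversing an edge changes the sign of $b(G)$, and $b(G)$ has poles only in channels which are connected in $G$.

{\bf Joining two graphs:} Let $G_1\xrightarrow{uv}G_2$ be the graph obtained from two disjoint graphs by adding the edge $u\to v$. Then
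\begin{equation}\label{join}
\sum_{u\in U_1,\,v\in U_2}s_{uv}\,b(G_1\xrightarrow{uv}G_2)=[b(G_1),b(G_2)].
\end{equation}
We use induction on $|U|$, where $U=U_1\cup U_2$, and write $b_a=b(G_a)$. Multiply the left hand side by $s_U$ and apply \eqref{edge}. The new edge gives $(s_U-s_{U_1}-s_{U_2})[b_1,b_2]$. An edge of $G_1$, whose two components have currents $b',b''$, gives by induction
\[
[[b',b_2],b'']+[b',[b'',b_2]]=[[b',b''],b_2].
\]
Summing over the edges of $G_1$ we get $s_{U_1}[b_1,b_2]$. The edges of $G_2$ give $s_{U_2}[b_1,b_2]$ in the same way. The total is $s_U[b_1,b_2]$.

{\bf Summing over graphs:} Let $\tau$ run over all trees with vertex set $U$, each with one arbitrary orientation. Then
\begin{equation}\label{klt}
\sum_\tau\Big(\prod_{uv\in\tau}s_{uv}\Big)\,b(\tau)\otimes b(\tau)=\sum_\Gamma\frac{\Gamma\otimes\Gamma}{d_\Gamma}.
\end{equation}
Multiply the left hand side by $s_U$ and apply \eqref{edge} to the first factor. For fixed components $\tau_1,\tau_2$, the sum over the deleted edge is \eqref{join} in the second factor. Both factors become $[b(\tau_1),b(\tau_2)]$, and \eqref{klt} follows by induction.

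\section{The disk relation for amplitudes with gluons coupled to gravitons}\label{sec-disk}

We give $h_i$ and $\W h_i$ the momentum $p_i/2$ and the polarization $\eps_i$. Let $\sigma$ run over the orderings of $g_1,...,g_{n-1},h_1,\W h_1,...,h_m,\W h_m$ in which the $g_l$ keep their order and each $h_i$ precedes $\W h_i$. We say that $H_i$ \emph{encloses} $g_l$ if $g_l$ lies between $h_i$ and $\W h_i$. It encloses $H_j$ if both $h_j$ and $\W h_j$ lie there. For $n\ge2$ and $n+m\ge4$, {\bf the product formula} of the disk relation is
\begin{equation}\label{disk}
\boxed{\;A(g_1,...,g_n;H)=\sum_\sigma\Big[\prod_{i=1}^mS_i(\sigma)\Big]A(\sigma,g_n),\qquad
S_i(\sigma)=\sum_{X\text{ enclosed by }H_i}p_i\cdot k_X.\;}
\end{equation}
Orderings in which some $H_i$ encloses nothing are omitted. Until the relation is proved, we denote its right hand side by $\mathbb A(g_1,...,g_n;H)$. Since $p_i\cdot k_l=s_{h_ig_l}$, the case $m=1$ is \eqref{one} after a cyclic relabeling.

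{\bf Finiteness:} Each gluon amplitude in \eqref{disk} is finite for generic momenta of the mixed amplitude. Indeed, a channel has momentum $\sum_{X\neq g_n}x_Xk_X$, with $x_X\in\{0,1\}$ for gluons and $x_X\in\{0,\frac12,1\}$ for gravitons. Its invariant is $\sum_{X<Y}x_Xx_Ys_{XY}$. The only linear relation among these $s_{XY}$ is that their sum is zero. So the invariant vanishes identically only if all products $x_Xx_Y$ are equal. For $n+m\ge4$, either all $x_X$ are then $1$ or at most one is nonzero. The only singular channels are therefore $\{h_i,\W h_i\}$, and these two gluons are never neighbors in \eqref{disk}. It follows that $\mathbb A$ is gauge invariant term by term. Its mass dimension is $2m+4-(n+2m)=4-n$.

{\bf The forest formula:} Expanding the product in \eqref{disk} assigns to each $H_i$ one enclosed particle $F(H_i)$, its parent. Enclosure is a strict partial order, so $F$ is a forest rooted in $g_1,...,g_{n-1}$. For any such forest define a graph $G_F$. Start with the path $g_1\to\cdots\to g_{n-1}$ and add the edges
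\begin{equation}
\begin{aligned}
&h_i\to g_l,\quad g_l\to\W h_i&&\text{if }F(H_i)=g_l,\\
&h_i\to h_j,\quad \W h_j\to\W h_i&&\text{if }F(H_i)=H_j.
\end{aligned}
\end{equation}
The words of $G_F$ are exactly the $\sigma$ in which every graviton encloses its parent. Thus
\begin{equation}\label{forest}
\mathbb A(g_1,...,g_n;H)=\sum_Fw_F\,A(G_F,g_n),\qquad w_F=\prod_ip_i\cdot k_{F(H_i)}.
\end{equation}

Inserting pairs along a forest in this way is the idea of the MHV formulas \cite{CDM2,LD}. Those formulas keep only the words which begin with $g_1$. For $m=1$ this truncation is valid \cite{CDF}, but for two gravitons it fails beyond MHV. For $(n,m)=(2,2)$ the truncated sum is empty, while the amplitude is not zero. For $(3,2)$ every term has a factor $p_i\cdot k_2$. The truncated sum then stays finite as $k_2\to0$, and it misses the soft pole proportional to $A(g_1,g_3;H_1,H_2)$.

\subsection{An example}

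For two gluons and two gravitons put $a_i=p_i\cdot k_1$ and $t=s_{h_1h_2}=\frac12p_1\cdot p_2=-\frac12(a_1+a_2)$. There are four orderings:
\begin{align}
\mathbb A(g_1,g_2;H_1,H_2)={}&a_1(a_2+2t)\,A(h_2,h_1,g_1,\W h_1,\W h_2,g_2)\nonumber\\
&+a_1a_2\,A(h_1,h_2,g_1,\W h_1,\W h_2,g_2)+(H_1\leftrightarrow H_2).\label{ex}
\end{align}
Let us compute the coefficient of $(e_1\cdot e_2)(\eps_1\cdot\eps_2)^2$. We take all polarizations orthogonal to all momenta, with $e_1\cdot e_2=\eps_1\cdot\eps_2=1$ and $e_l\cdot\eps_i=0$. The gluons then behave as scalars. Number the positions in an ordering by $1,...,6$, and put $f_{ab|c}=(s_{ac}-s_{bc}-s_{ab})/(4s_{ab})$. The Feynman rules give, for the three possible contractions of polarizations,
\begin{align*}
(12)(45)(36):&\quad\frac{f_{12|3}f_{45|6}}{s_{123}}+\frac{f_{54|3}f_{21|6}}{s_{345}}+\frac{s_{25}+s_{14}-s_{24}-s_{15}}{16\,s_{12}s_{45}},\\
(15)(24)(36):&\quad\frac1{4s_{234}},\qquad\qquad(14)(25)(36):\quad0.
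\end{align*}
All three-particle invariants which occur are equal to $-t$. We find
\begin{align*}
A(h_2,h_1,g_1,\W h_1,\W h_2,g_2)&=-\frac{(a_2-a_1-t)^2}{8t^3}+\frac1{8t}=\frac{a_2(a_1-a_2)}{4t^3},\\
A(h_1,h_2,g_1,\W h_1,\W h_2,g_2)&=\frac{(a_1-a_2)^2-t^2}{8t^3}-\frac1{8t}-\frac1{4t}=-\frac{a_1a_2}{2t^3}.
\end{align*}
With $a_2+2t=-a_1$, formula \eqref{ex} becomes
\begin{equation}
\mathbb A=-\frac{a_1a_2\,[(a_1-a_2)^2+4a_1a_2]}{4t^3}=-\frac{2a_1a_2}{p_1\cdot p_2}.
\end{equation}
This agrees with the gravitational Compton amplitude of a scalar \cite{CSS}. In our normalization that amplitude is $-2(k_1\cdot F_1\cdot F_2\cdot k_1)^2/(a_1a_2\,p_1\cdot p_2)$, where $F_i^{\mu\nu}=p_i^\mu\eps_i^\nu-\eps_i^\mu p_i^\nu$.

In this example triple poles have collapsed to a simple pole. In general the terms of \eqref{disk} also have unphysical poles, which involve only one half of a graviton. We first show that all of these cancel.

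\subsection{Cancellation of unphysical poles}\label{sec-local}

For a nonempty string $\alpha$ of gluons and a set $Q$ of gravitons, define the off-shell current
\begin{equation}
J(\alpha;Q)=\sum_Fw_F\,b(G_F),
\end{equation}
where $F$ runs over the forests on $Q$ rooted in $\alpha$. Then $\mathbb A=N(\bar J(g_1...g_{n-1};H))$. None of the graphs below has an edge between $h_i$ and $\W h_i$. The vanishing invariants $s_{h_i\W h_i}$ thus never occur in a denominator, and we may use \eqref{edge}, \eqref{join} and \eqref{klt}.

We write $Y\simeq Y'$ if two Lie polynomials agree after averaging over the exchanges $h_i\leftrightarrow\W h_i$. Since $h_i$ and $\W h_i$ are identical states and $N$ is Bose symmetric, this implies $N(Y)=N(Y')$. We will prove the recursion
\begin{align}
s_{\alpha\cup Q}\,J(\alpha;Q)\simeq{}&\sum_{\alpha=\alpha_1\alpha_2}\ \sum_{Q=Q_1\sqcup Q_2}[J(\alpha_1;Q_1),J(\alpha_2;Q_2)]\nonumber\\
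&-2\sum_{\emptyset\ne R\subseteq Q}\ \sum_{\Gamma\text{ on }R}\frac{(-8)^{|R|-1}}{d_\Gamma(p)}\,\big[[J(\alpha;Q\setminus R),\Gamma_h],\Gamma_{\W h}\big].\label{rec}
\end{align}
Here $\alpha_1,\alpha_2$ are nonempty. The monomials $\Gamma_h,\Gamma_{\W h}$ are the copies of $\Gamma$ in the letters $h_i$ and $\W h_i$, and $d_\Gamma(p)$ is computed with the \emph{full} graviton momenta.

Apply \eqref{edge} to each $G_F$. There are three kinds of edges.
\begin{itemize}
\item[(A)] The edge is $g_l\to g_{l+1}$. Deleting it separates $F$ into two independent forests. This gives the first line of \eqref{rec}.

\item[(B)] The edge goes from $h_i$ to its parent. Let $R$ consist of $H_i$ and its descendants. The forest together with the edge is specified by the set $R$, an unrooted tree $\tau$ on $R$, a forest $F'$ on $Q\setminus R$, the vertex $H_i\in R$ and its parent $X\in\alpha\cup(Q\setminus R)$.

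Fix an orientation of $\tau$, and let $\tau_h,\tau_{\W h}$ be its two copies. In $G_F$ the two copies of an edge point in opposite directions, and $p_j\cdot p_{j'}=2s_{h_jh_{j'}}$. So the edges of $\tau$ contribute
\[
c_\tau=(-2)^{|R|-1}\prod_{jj'\in\tau}s_{h_jh_{j'}},
\]
which does not depend on $i$. Writing $\W X=g_l$ for $X=g_l$ and $\W X=\W h_j$ for $X=H_j$, we have
\begin{equation}
I_B=\sum_{R,\tau,F'}c_\tau w_{F'}\sum_{i,X}(p_i\cdot k_X)\Big[b(\tau_h),\,b\big(G_{F'}\xrightarrow{\W X\W h_i}\tau_{\W h}\big)\Big].
\end{equation}
The weights of the remaining edge are
\begin{equation}\label{split}
p_i\cdot k_l=s_{g_l\W h_i},\qquad p_i\cdot p_j=s_{\W h_j\W h_i}+s_{h_j\W h_i}.
\end{equation}
In the terms with $s_{h_j\W h_i}$, exchange $h\leftrightarrow\W h$ for all gravitons of $Q\setminus R$. This moves the attachment point from $\W h_j$ to $h_j$. It also reverses $2|Q\setminus R|$ edges of $G_{F'}$, which gives no sign. Now every vertex $u$ of $G_{F'}$ is joined to every vertex $v$ of $\tau_{\W h}$ with weight $s_{uv}$. By \eqref{join},
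\begin{equation}
I_B\simeq\sum_{R,\tau}c_\tau\big[b(\tau_h),[J(\alpha;Q\setminus R),b(\tau_{\W h})]\big].
\end{equation}

\item[(C)] The edge goes from the parent to $\W h_i$. The same steps give
\begin{equation}
I_C\simeq\sum_{R,\tau}c_\tau\big[[b(\tau_h),J(\alpha;Q\setminus R)],b(\tau_{\W h})\big].
\end{equation}
\end{itemize}
Exchanging $h\leftrightarrow\W h$ on $R$ shows that $I_B\simeq I_C$. Hence
\[
I_B+I_C\simeq-2\sum_{R,\tau}c_\tau\big[[J(\alpha;Q\setminus R),b(\tau_h)],b(\tau_{\W h})\big].
\]
The sum over $\tau$ is \eqref{klt} with momenta $p_i/2$. Since $d_\Gamma(p/2)=4^{1-|R|}d_\Gamma(p)$, we obtain the second line of \eqref{rec}.

Iterating \eqref{rec} gives {\bf the diagram formula}. Up to $\simeq$, the current $\bar J$ is the sum over all color-ordered cubic diagrams of the mixed amplitude, with their physical propagators. A gluon line carries a Lie monomial $Y$, and a graviton line carries a pair $\Gamma_h\otimes\Gamma_{\W h}$. The vertices are
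\begin{equation}\label{rules}
\begin{aligned}
\text{three gluons}:&\quad[Y,Y'],\\
\text{two gluons and a graviton}:&\quad-2\,[[Y,\Gamma_h],\Gamma_{\W h}],\\
\text{three gravitons}:&\quad-8\,[\Gamma,\Gamma']_h\otimes[\Gamma,\Gamma']_{\W h}.
\end{aligned}
\end{equation}
By the finiteness shown above, we may put $g_n$ on shell when $n+m\ge4$. As $N$ is polynomial, $\mathbb A$ has only simple poles, and they lie in the channels listed in section \ref{sec-poles}.

\subsection{The general proof}

We prove $\mathbb A=A$ by induction on $n+m$. There is nothing to prove for $m=0$. For $(n,m)=(2,1)$ we define $\mathbb A$ by the diagram formula, $\mathbb A=-2N([[g_1,h_1],\W h_1])$. Since $s_{g_1h_1}=0$, it equals $A(g_1,g_2;H_1)$ by \eqref{cut} and \eqref{VV}.

Now let $n+m\ge4$. We compare residues at a generic point of each pole. The residue of the diagram formula contains the diagram formulas of smaller mixed amplitudes, and \eqref{cut} applies to each of them in one of two ways. If the smaller amplitude is not of type $(2,1)$, we turn its diagram formula back into $\sum_\sigma\prod_iS_i(\sigma)\,\bar b(\sigma)$, whose propagators are finite. If it is of type $(2,1)$, with incoming gluon momentum $k$ and graviton momentum $p$, then $(k+p/2)^2$ vanishes as well. We cut this channel too and use \eqref{VV}.

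\begin{itemize}
\item[(A)] {\bf Gluon poles.} The residue of the diagram formula in the channel $\alpha\cup Q$ is
\[
\bar J_{\rm out}\big|_{*\to\bar J(\alpha;Q)},
\]
where $\bar J_{\rm out}$ belongs to the amplitude with $\alpha\cup Q$ replaced by a gluon $*$. By \eqref{cut}, the residue of $\mathbb A$ is $\mathbb A_{\rm out}$ with $e_*\cdot e=\mathbb A(\alpha,g;Q)$. Both factors have fewer legs. By induction this is the residue of $A$.

\item[(B)] {\bf Graviton poles.} Let $\bar J_{\rm out}$ belong to the amplitude with $R$ replaced by a graviton $H_*$. The residue at $s_R=0$ is $\bar J_{\rm out}$ with the substitution
\begin{equation}
h_*\otimes\W h_*\ \to\ Z=(-8)^{|R|-1}\sum_{\Gamma\text{ on }R}\frac{\Gamma_h\otimes\Gamma_{\W h}}{\bar d_\Gamma(p)}.
\end{equation}
The exchange $h_*\leftrightarrow\W h_*$ becomes the exchange of all pairs in $R$, so the substitution respects $\simeq$.

Pairing either factor of $Z$ with a word $\beta$ gives a multiple of $\bar b(\beta)$. Words span the dual of the space of Lie polynomials. Therefore both factors of $Z$ lie in the span of the $\bar b(\beta)$, and we can write
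\[
Z=\sum_{\beta,\beta'}z_{\beta\beta'}\,\bar b(\beta_h)\otimes\bar b(\beta'_{\W h}).
\]
The two channels $\{h_i\}_{H_i\in R}$ and $\{\W h_i\}_{H_i\in R}$ both have the invariant $s_R/4=0$. We cut both of them, as in the pure graviton limit of \cite{ST2}. By \eqref{cut}, the residue is $\mathbb A_{\rm out}$, regarded as a gauge invariant bilinear form in the polarizations of $h_*$ and $\W h_*$, evaluated on
\[
T=\sum_{\beta,\beta'}z_{\beta\beta'}\,e(\beta)\otimes e(\beta').
\]
This is a symmetric tensor on the space transverse to $p_*$.

The numerators on $R$ have degree $|R|-1$ in momenta. Halving the momenta in two of them gives a factor $4^{1-|R|}$. So for every transverse vector $\eps$,
\begin{equation}\label{T}
T_{\mu\nu}\eps^\mu\eps^\nu=(-2)^{|R|-1}\sum_{\Gamma\text{ on }R}\frac{N(\Gamma)^2}{\bar d_\Gamma(p)},
\end{equation}
where $N$ is now evaluated with the full momenta and with last polarization $\eps$. For null $\eps$ this is $M(R,\eps)$ by \eqref{dc}. Hence $T-E$ is a multiple of the transverse metric, where $E$ is the tensor of section \ref{sec-poles}.

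This multiple would describe a dilaton, and it is zero. Take a unit vector $w$ orthogonal to all external momenta and polarizations. Then $T_{\mu\nu}w^\mu w^\nu=0$, because each $N(\Gamma)$ vanishes for $\eps=w$. On the other hand, $E$ is the transverse part of the residue of the perturbative Ricci-flat metric generated by $R$. This metric can be chosen to be a direct product with the flat line along $w$, so $E_{\mu\nu}w^\mu w^\nu=0$. Thus $T=E$.

In particular $T$ is traceless, so it is a sum of tensors $\eps^\mu\eps^\nu$ with null $\eps$. The induction hypothesis applies to each of them, and we obtain the residue of $A$.
\end{itemize}

The difference $\mathbb A-A$ therefore has no poles, and so it is a polynomial. It is gauge invariant and has mass dimension $4-n$. By section \ref{sec-contact} it vanishes. This completes the proof of \eqref{disk}.

\section{From disk relation to the absence of BCJ-like relation}\label{sec-bcj}

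The KK relation holds for mixed amplitudes \cite{CDF}. It reduces them to $A(g_1,\rho,g_n;H)$, where $\rho$ is a permutation of $g_2,...,g_{n-1}$. In \cite{CDF} it was asked whether the kinematic factors of the BCJ relation can be modified to give further relations. We show that for $n\ge3$ and $m\ge1$,
\begin{equation}\label{nogo}
\sum_\rho c_\rho\,A(g_1,\rho,g_n;H)=0\quad\Longrightarrow\quad c_\rho=0\ \text{ for all }\rho.
\end{equation}
Here the $c_\rho$ are rational functions of the Mandelstam variables, and the relation is assumed for all polarizations in general dimension. For $m=1$ this agrees with the counting used in \cite{DS}.

For each permutation $\rho'$ we choose a set of polarizations. Take $e_1=e_n=w$, a unit vector orthogonal to all momenta and all other polarizations. Take the other polarizations to be null and mutually orthogonal. After eliminating $k_n$, set
\[
\eps_i\cdot k_1=1,\qquad e_l\cdot k_{l'}=1\ \text{ if $g_{l'}$ immediately precedes $g_l$ in }(g_1,\rho'),
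\]
and set all other products of polarizations with momenta to zero.

For these polarizations the quartic vertex and the last term of \eqref{V} drop out of the Feynman gauge currents. What remains of $V$ is, up to sign, the commutator of vector fields, as in the self-dual sector \cite{MO}. Nested vertices $V$ therefore give Bose symmetric BCJ numerators. On the basis of Lie polynomials $[...[[g_1,v_1],v_2],...]$ they take the values
\[
\prod_j e_{v_j}\cdot(k_1+k_{v_1}+\dots+k_{v_{j-1}}),
\]
where $e_v$ is the polarization of $v$. This is $1$ if the gluons $g_l$ occur in the order $\rho'$, and $0$ otherwise. Hence $N(\Gamma)=\pair{G'}\Gamma$, where $G'$ is the path $(g_1,\rho')$ with the extra edges $g_1\to h_i$ and $g_1\to\W h_i$.

We insert these numerators into the diagram formula \eqref{rules}. By \eqref{pairing}, a diagram survives only if each graviton is attached directly to the line from $g_1$ to $g_n$. With the polarizations labeled by $\rho'$, the amplitude $A(g_1,\rho,g_n;H)$ equals $(-2)^m\mathcal M_{\rho\rho'}$, where
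\begin{equation}\label{gram}
\mathcal M_{\rho\rho'}=\sum_{\Gamma\text{ on }\{g_1,...,g_{n-1}\}}\pair{g_1\rho}\Gamma\,f_\Gamma\,\pair{g_1\rho'}\Gamma.
\end{equation}
Here $f_\Gamma$ is the sum, over all such attachments to $\Gamma$, of the product of propagators.

It remains to find one point where $\det\mathcal M\ne0$. Let $C=\frac12(n-1)(n-2)$ and $\lambda=1+C/m$. Give all pairs among $g_1,...,g_{n-1}$ the invariant $1$, and set
\[
s_{H_iH_j}=0,\qquad s_{g_1H_i}=(n-3)\lambda+1,\qquad s_{g_lH_i}=-\lambda\quad(1<l<n).
\]
The first choice is allowed because \eqref{gram} has no graviton poles. Channels without $g_1$ contain only gluons and are positive. A channel with $g_1$, $j$ other gluons and $r$ gravitons has the invariant
\[
\tfrac12j(j+1)+r\,[(n-3-j)\lambda+1].
\]
This is positive for $j\le n-3$ and $j+r\geq1$. For $j=n-2$ it equals $C(1-r/m)$. That is positive for $r<m$, and it vanishes for $r=m$, as $k_n^2=0$ requires. So every $f_\Gamma$ is positive.

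The diagrams $[...[g_1,v_1],...]$ give a unit submatrix of $\pair{g_1\rho}\Gamma$, which thus has rank $(n-2)!$. Hence $\mathcal M$ is positive definite at this point, and its determinant is a nonzero rational function. This proves \eqref{nogo}.

\section{Remarks}\label{sec-rem}

We have proved the disk relation \eqref{disk} for single-trace tree amplitudes with any number of gravitons. We have also shown that, in general dimension, the KK relation exhausts the linear relations with Mandelstam coefficients among their color orderings. The second result does not exclude relations special to four dimensions or to one helicity sector.

Since \eqref{disk} holds in any dimension, it also applies to matter obtained by dimensional reduction. For example, take $n=2$, polarize both gluons along one extra direction, and give them opposite momenta along another. Then \eqref{disk} expresses the amplitude of a minimally coupled massive scalar and $m\geq2$ gravitons through amplitudes of a massive adjoint scalar and $2m$ gluons.

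Our proof needs the equal splitting of the graviton momenta, which enters in \eqref{split} and in the exchange symmetry. For one graviton the splitting can be arbitrary \cite{ST3}. We do not know whether this remains true for several gravitons. Multi-trace amplitudes, string corrections and loops are also not covered here.

\end{document}
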